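\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Hyp}{\mathbb{H}^3}
\newcommand{\N}{\mathrm{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\K}{\mathrm{Kiss}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fd}{\mathfrak{d}}
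\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title[The maximal kissing number of congruence 3-manifolds]{The maximal kissing number of non-compact congruence hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every large $v$ we construct a non-compact hyperbolic $3$-manifold of volume at most $v$ and kissing number at least $v^{\frac43+\frac{1}{40\log\log v}}$. This improves the exponent $\frac{31}{27}$ of D\'oria and Murillo, and it exceeds the bound $v^{\frac43}/\log v$ obtained by D\'oria, Freire and Murillo with closed manifolds. Our examples are congruence manifolds. We prove that, apart from the constant $\frac1{40}$, the result is optimal among all non-compact congruence hyperbolic $3$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic manifold $M$ of finite volume has a shortest closed geodesic. Its length is the \emph{systole} $\sys(M)$, and the \emph{kissing number} $\K(M)$ counts the oriented closed geodesics of this length. Following \cite{DM21}, we write $K_n(v)$ for the supremum of $\K(M)$ over the hyperbolic $n$-manifolds of volume at most $v$, and we ask how fast it grows with $v$.

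We first recall some earlier results. Schmutz Schaller \cite{Sch97} used congruence surfaces to show that $K_2(v)\ge v^{\frac43-\varepsilon}$ along a sequence. The upper bound $K_2(v)\ll v^2/\log v$ is due to Parlier \cite{Par13} and Fanoni--Parlier \cite{FP15}, and Fortier Bourque and Petri \cite{FBP22} proved its analogue for closed manifolds of any dimension. In dimension $3$, D\'oria and Murillo \cite{DM21} found non-compact manifolds $M_i$, congruence coverings of a Bianchi orbifold, with
\begin{equation}\label{eq:DM}
\K(M_i)\gg \frac{\vol(M_i)^{\frac{31}{27}}}{\log\vol(M_i)}.
\end{equation}
Later D\'oria, Freire and Murillo \cite{DFM24} found closed $3$-manifolds with
\begin{equation}\label{eq:DFM}
\K(M_i)\gg \frac{\vol(M_i)^{\frac43}}{\log\vol(M_i)}.
\end{equation}
See \cite{Mur26} for a recent survey.

In this article we determine how far \eqref{eq:DM} can be improved with congruence manifolds, including the order of magnitude of the second term in the exponent. Let $\cO_d$ be the ring of integers of $\mathbb{Q}(\sqrt{-d})$.

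\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every square-free $d>0$ and every $v\ge v_0(d)$ there is a non-compact hyperbolic $3$-manifold $M$, a regular congruence covering of $\SL_2(\cO_d)\backslash\Hyp$, such that $\vol(M)\le v$ and
\[\K(M)\ \ge\ v^{\frac43}\exp\left(\frac{\log v}{40\log\log v}\right).\]
\item There are absolute constants $C$ and $v_1$ such that every non-compact congruence hyperbolic $3$-manifold $M$ of volume $v\ge v_1$ satisfies
\[\K(M)\ \le\ v^{\frac43}\exp\left(\frac{C\log v}{\log\log v}\right).\]
\end{enumerate}
In particular, $K_3(v)/\bigl(v^{\frac43}(\log v)^A\bigr)\to\infty$ as $v\to\infty$, for every $A$.
\end{theorem}

Part (ii) is uniform in $d$, and $M$ is not required to cover a Bianchi orbifold.

\begin{remark}
The proof gives a similar statement for the systole (Corollary \ref{cor:systole}). For \emph{principal} congruence coverings of certain closed arithmetic manifolds, the leading term of the systole was determined by Makisumi \cite{Mak13} and in the appendix of \cite{Mur19}.
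\end{remark}

\begin{remark}
We do not determine the best constant in the second term. Part (ii) says nothing about closed or non-congruence manifolds, so we do not determine the growth of $K_3(v)$ either. It does show that a non-compact family with exponent larger than $\frac43$ cannot consist of congruence manifolds.
\end{remark}

As in \cite{Sch97,DM21}, the many systoles come from a class number multiplied by the order of a group of isometries. The groups of \cite{DM21} are obtained by adjoining one central sign to a principal congruence subgroup. We take a level with $m$ prime factors and adjoin $m$ independent signs. This divides the volume by $2^m$, which gains a factor $2^{m/3}$ over $\vol^{\frac43}$. The difficulty is that it also creates $2^m$ residue classes of traces, and some of these would normally contain small traces. In Section \ref{sec:signs} we choose the level so that the classes are subset sums of small complex numbers in a common sector. No cancellation is then possible, and the trace of the systoles is explicit. As in Erd\H{o}s's construction for unit distances \cite{Erd46}, the size of the gain reflects the maximal order of the divisor function. The facts we need about lengths and class numbers are collected in Sections \ref{sec:geometry} and \ref{sec:orders}.

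For the upper bound we study the distribution of the trace on an arbitrary congruence subgroup. Its Fourier coefficients satisfy a bound of Weil type (Proposition \ref{prop:weil}), which produces a short geodesic. An application of Plancherel's formula bounds the multiplicity of each length. This is done in Section \ref{sec:traces}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Hyperbolic geometry}\label{sec:geometry}

Throughout, $k=\mathbb{Q}(\sqrt{-d})$, $\cO=\cO_d$, and $\Delta$ is the absolute value of the discriminant of $k$. We write $\N\fq$ for the norm of an ideal and $\tau(\fq)$ for its number of divisors. Implied constants are absolute unless a subscript indicates otherwise.

\subsection{Congruence 3-manifolds}
As in \cite{DM21}, a hyperbolic $3$-manifold is a quotient $M=\Gamma\backslash\Hyp$ by a discrete torsion-free subgroup of $\PSL_2(\mathbb{C})=\PGL_2(\mathbb{C})$. If $M$ is arithmetic and non-compact then, after a conjugation, $\Gamma$ is a subgroup of $\PGL_2(k)$ commensurable with $\PSL_2(\cO)$ for some $d$ \cite[Ch.~8]{MR03}. We call $M$ a \emph{congruence manifold} if moreover $\Gamma$ contains the image of $\ker(\SL_2(\cO)\to\SL_2(\cO/\fn))$ for some nonzero ideal $\fn$.

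For a maximal order $\mathcal{M}$ of $M_2(k)$, the group $\mathcal{M}^1$ of its elements of determinant one satisfies \cite[\S 11.1]{MR03}
\begin{equation}\label{eq:volume}
\vol(\mathcal{M}^1\backslash\Hyp)=\frac{\Delta^{3/2}\zeta_k(2)}{4\pi^2}\asymp\Delta^{3/2}.
\end{equation}
If $\det g=1$ and $\epsilon=\pm1$, then $\det(g-\epsilon)=2-\epsilon\tr g$. This gives the well-known implication (cf.\ \cite{BS94})
\begin{equation}\label{eq:square}
g\equiv\epsilon \pmod{\fn}\quad\Longrightarrow\quad \tr g\equiv2\epsilon\pmod{\fn^2}.
\end{equation}

\subsection{Lengths and traces}
The oriented closed geodesics of $M$ correspond to the conjugacy classes of loxodromic elements $\gamma\in\Gamma$. If $\gamma$ is represented by a matrix of determinant one and trace $t$, its translation length satisfies \cite[Prop.~2.1 and its proof]{DM21}
\begin{equation}\label{eq:length}
4\cosh\tfrac{\ell(\gamma)}2=|t-2|+|t+2|,\qquad 4\cosh\ell(\gamma)=|s|+|s-4|,
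\end{equation}
where $s=t^2$. For an arbitrary representative we have $s=(\tr\gamma)^2/\det\gamma$. When $M$ is a non-compact congruence manifold, $s\in\cO$, because a power of $\gamma$ lies in $\PSL_2(\cO)$.

\begin{lemma}\label{lem:ellipse}
For each $c>0$ there are $O(1)$ elements $s\in\cO$ with $|s|+|s-4|=c$.
\end{lemma}

\begin{proof}
The numbers $a=|s|^2$ and $b=|s-4|^2$ are integers, and $c^2=a+b+2\sqrt{ab}$. If $c^2$ is irrational, then $(\sqrt a-\sqrt b)^2$ is its Galois conjugate. Otherwise $(\sqrt a-\sqrt b)^2$ is an integer in $[0,16]$. Hence there are $O(1)$ pairs $(a,b)$, and each determines $s$ up to complex conjugation.
\end{proof}

\section{Quadratic orders and loxodromic elements}\label{sec:orders}

We use orders in place of the binary quadratic forms of \cite{Sar83,DM21}, since $k$ may have any class number.

\subsection{Class numbers}
Let $L\subset\mathbb{C}$ be a quadratic extension of $k$, with quadratic character $\chi$. Denote by $\Delta_L,h_L,R_L,w_L$ its absolute discriminant, class number, regulator and number of roots of unity. Its unit group has rank one, $w_L\le12$, and $R_L\gg1$ by Northcott's theorem. The residue of $\zeta_L$ at $1$ is
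\[\kappa_L=\frac{4\pi^2h_LR_L}{w_L\sqrt{\Delta_L}},\]
and $\kappa_L\ll(\log\Delta_L)^3$ by \cite{Lou00}. The following lower bound is contained in \cite[Lemmas 4 and 8]{Sta74}.

\begin{theorem}[\textbf{Stark}]\label{thm:stark}
If $L$ is a quartic field, then either $\kappa_L\gg1/\log\Delta_L$, or $\kappa_L\gg1-\sigma$ for a real zero $\sigma<1$ of the zeta function of a quadratic subfield of $L$.
\end{theorem}

Every $\cO$-order of $L$ has the form $\fo=\cO+\fc\cO_L$ for an ideal $\fc$ of $\cO$. It is determined by its discriminant $\fd(\fo)=\fc^2\fd_{L/k}$. Let $h(\fo)$ be its number of classes of invertible ideals, and put
\[D(\fo)=\Delta\sqrt{\N\fd(\fo)}=\sqrt{\Delta_L}\,\N\fc.\]

\begin{proposition}\label{prop:classnumber}
We have $h(\fo)\ll D(\fo)(\log D(\fo))^4$. If $L$ is not Galois over $\mathbb{Q}$, and $\lambda\in\fo^\times$ satisfies $|\lambda|>1$, then
\[\frac{h(\fo)}{[\fo^\times:\langle\lambda\rangle]}\gg_d\frac{D(\fo)}{(\log D(\fo))^2\log|\lambda|}.\]
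\end{proposition}

\begin{proof}
By \cite[Thm.~I.12.12]{Neu99},
\[h(\fo)=\frac{h_L\,\N\fc}{[\cO_L^\times:\fo^\times]}\prod_{\fp\mid\fc}\Bigl(1-\frac{\chi(\fp)}{\N\fp}\Bigr).\]
By Mertens' theorem the product and its inverse are $O(\log(2\N\fc))$. The upper bound for $\kappa_L$ now gives the first assertion.

If $L$ is not Galois, then $k$ is its only quadratic subfield, so $\kappa_L\gg_d1/\log\Delta_L$ by Theorem \ref{thm:stark}. The second assertion follows, since $[\cO_L^\times:\langle\lambda\rangle]=2w_L\log|\lambda|/R_L$.
\end{proof}

\subsection{Embeddings}
An embedding of $L$ in $M_2(k)$ is an \emph{optimal embedding} of $\fo$ in an order $\cE$ if the preimage of $\cE$ is exactly $\fo$.

\begin{proposition}\label{prop:embeddings}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\fo$ is free over $\cO$, it has at least $h(\fo)/h_k$ optimal embeddings in $M_2(\cO)$ that are pairwise non-conjugate under $\GL_2(\cO)$.
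\item If $\cE$ is an Eichler order whose level is a product of $r$ distinct primes, the optimal embeddings of $\fo$ in $\cE$ form $O(2^rh(\fo))$ classes under conjugation by $\cE^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The Steinitz class of an invertible $\fo$-ideal is the class of its norm to $k$. So at least $h(\fo)/h_k$ ideal classes consist of free $\cO$-modules. The action of $\fo$ on a basis of such an ideal is an optimal embedding, and conjugate embeddings come from isomorphic ideals.

(b) By Eichler's formula \cite[Thm.~30.4.7]{Voi21}, the number of $\cE^\times$-classes is at most $h(\fo)$ times the product of the local embedding numbers. These are at most $2$ at the primes dividing the level and equal to $1$ elsewhere \cite[\S\S30.5--30.6]{Voi21}. Finally, $[\cE^\times:\cE^1]\le6$.
\end{proof}

\section{Congruence subgroups and shortest closed geodesics}\label{sec:signs}

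In this section we construct the groups of Theorem \ref{thm:main}(i) and identify their systoles. Fix $d$, let $m$ be a large integer, and put $y=m(\log m)^2$.

By the prime ideal theorem for the principal class, $\gg_d y/\log y$ rational primes in $(y,2y]$ are norms of elements of $\cO$. By the pigeonhole principle we can therefore choose $\varpi_1,\dots,\varpi_m\in\cO$ with prime norms
\[y<|\varpi_1|^2<\dots<|\varpi_m|^2\le2y\]
such that the numbers $\theta_i=4/\varpi_i^2$ lie in one closed quadrant of $\mathbb{C}$. Let $\alpha\in\cO$ satisfy
\begin{equation}\label{eq:alpha}
|\alpha|>2y,\qquad\alpha\equiv\varpi_i\pmod{\varpi_i^3}\quad(1\le i\le m).
\end{equation}
Then $\alpha=\alpha_0\varpi_1\cdots\varpi_m$ with pairwise coprime factors. Define
\[\Gamma_\alpha=\{g\in\SL_2(\cO): g\equiv1\ (\mathrm{mod}\ \alpha_0),\ \ g\equiv\pm1\ (\mathrm{mod}\ \varpi_i)\text{ for all }i\},\]
where the $m$ signs are independent. This is a normal congruence subgroup of $\SL_2(\cO)$. Since reduction modulo $\alpha$ is surjective,
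\begin{equation}\label{eq:index}
[\SL_2(\cO):\Gamma_\alpha]=2^{-m}|\SL_2(\cO/\alpha)|\asymp2^{-m}|\alpha|^6.
\end{equation}
Put $\beta=2\alpha/\varpi_m$, so that $\beta^2=\alpha^2\theta_m$.

\begin{proposition}\label{prop:systole}
Every nontrivial element of $\Gamma_\alpha$ is parabolic of trace $2$ or loxodromic. An element of trace $2-\beta^2$ is loxodromic, and is strictly shorter than any loxodromic element of $\Gamma_\alpha$ with a different trace.
\end{proposition}

\begin{proof}
Let $g\in\Gamma_\alpha$, write $\tr g=2-\alpha^2z$, and let $I$ be the set of $i$ with $g\equiv-1\pmod{\varpi_i}$. By \eqref{eq:square}, $z$ is integral away from the $\varpi_i$ with $i\in I$, and at these primes $z-4/\alpha^2$ is integral. By \eqref{eq:alpha}, $4/\alpha^2-\theta_i$ is integral at $\varpi_i$. Therefore
\[z=a+\sum_{i\in I}\theta_i\qquad\text{with }a\in\cO.\]

If $a\ne0$, then $|z|\ge1-4m/y\ge\frac12$. If $a=0$, then $|z|^2\ge\sum_{i\in I}|\theta_i|^2$, because the $\theta_i$ lie in one quadrant. Also $2/y\le|\theta_m|\le4/y$, and $|\theta_i|\ge|\theta_m|+y^{-2}$ for $i<m$. It follows that
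\[z=0,\qquad\text{or}\qquad z=\theta_m,\qquad\text{or}\qquad|z|\ge|\theta_m|+y^{-2}.\]
In the last two cases $|\tr g-2|>4$, so $g$ is loxodromic. By \eqref{eq:length}, $4\cosh(\ell(g)/2)$ differs from $2|\alpha|^2|z|$ by at most $4$. Since $2|\alpha|^2y^{-2}>8$, the third case gives a strictly larger length than the second.
\end{proof}

Thus $\Gamma_\alpha$ is torsion-free and embeds in $\PSL_2(\mathbb{C})$, and $M_\alpha=\Gamma_\alpha\backslash\Hyp$ is a non-compact congruence manifold.

To count its systoles we impose one more condition. Fix an odd rational prime $l=\mathfrak{l}\bar{\mathfrak{l}}$ that splits in $k$. We may assume $l<y$. We require
\begin{equation}\label{eq:beta}
\beta\equiv2+l\pmod{\mathfrak{l}^2},\qquad\beta\equiv0\pmod{\bar{\mathfrak{l}}}.
\end{equation}

\begin{proposition}\label{prop:count}
If $\alpha$ satisfies \eqref{eq:alpha} and \eqref{eq:beta}, then $\Gamma_\alpha$ contains elements of trace $2-\beta^2$, and
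\[\K(M_\alpha)\gg_d\frac{|\alpha|^8}{2^m\,y^2(\log|\alpha|)^3}.\]
\end{proposition}

\begin{proof}
Let $\omega$ be the root of $X^2-\beta X+1$ with $|\omega|>1$, and let $L=k(\omega)$. By \eqref{eq:beta}, $\beta^2-4$ has valuation $1$ at $\mathfrak{l}$ and valuation $0$ at $\bar{\mathfrak{l}}$. So $L/k$ is a quadratic extension, ramified at $\mathfrak{l}$ but not at $\bar{\mathfrak{l}}$. In particular $L$ is not Galois over $\mathbb{Q}$.

By \eqref{eq:alpha}, $b=(\beta-2)/\varpi_m^2$ lies in $\cO$. The number $\eta=(\omega-1)/\varpi_m$ satisfies $\eta^2=b(1+\varpi_m\eta)$. Hence $\fo=\cO[\eta]$ is an order, free over $\cO$, of discriminant $(\beta^2-4)/\varpi_m^2$. Thus $D(\fo)\asymp_d|\alpha|^2/y^2$. The unit
\[\lambda=-\omega^2=1-\beta\omega\]
has norm $1$ and trace $2-\beta^2$ over $k$. In $\fo$ it is congruent to $1$ modulo $\alpha/\varpi_m$ and to $-1$ modulo $\varpi_m$. Every embedding of $\fo$ in $M_2(\cO)$ therefore sends $\lambda$ into $\Gamma_\alpha$, and by Proposition \ref{prop:systole} the image represents a systole.

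Proposition \ref{prop:embeddings}(a) provides at least $h(\fo)/h_k$ such matrices, pairwise non-conjugate in $\SL_2(\cO)$. The centralizer $Z$ of each of them in $\SL_2(\cO)$ is contained in $\fo^\times$, and $Z\cap\Gamma_\alpha$ contains $\lambda$. So each of their conjugacy classes splits into
\[\frac{[\SL_2(\cO):\Gamma_\alpha]}{[Z:Z\cap\Gamma_\alpha]}\ge\frac{[\SL_2(\cO):\Gamma_\alpha]}{[\fo^\times:\langle\lambda\rangle]}\]
conjugacy classes of $\Gamma_\alpha$. We conclude by \eqref{eq:index} and Proposition \ref{prop:classnumber}.
\end{proof}

\section{Traces in arbitrary congruence subgroups}\label{sec:traces}

We turn to the upper bound. In this section $M=\Gamma\backslash\Hyp$, with $\Gamma<\PGL_2(k)$, is any non-compact congruence manifold whose volume exceeds a large absolute constant. The letter $C$ denotes absolute constants. When a prime $\fp$ is fixed, $q=\N\fp$ and $\varpi$ is a uniformizer.

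\subsection{Level and index}
Let $\Gamma^1$ be the group of matrices in $\SL_2(k)$ whose image lies in $\Gamma$, and let $\mathbb{A}$ be the ring of finite adeles of $k$. By strong approximation, the closure $H$ of $\Gamma^1$ in $\SL_2(\mathbb{A})$ is compact and open, and $\Gamma^1=H\cap\SL_2(k)$.

For each $\fp$, the group $\Gamma$ has a finite orbit on the tree of $\PGL_2(k_\fp)$, so it stabilizes a vertex or an edge. Choose that vertex, or an endpoint of that edge, taking the standard vertex for almost all $\fp$. An element of $\Gamma$ fixes the chosen vertex if its determinant has even valuation, and inverts the edge otherwise. The chosen vertices define a maximal order $\mathcal{M}\supset\Gamma^1$, and we identify $\mathcal{M}_\fp$ with $M_2(\cO_\fp)$. Then $H$ is a subgroup of $\prod_pG_p$, where $G_p=\SL_2(\cO\otimes\mathbb{Z}_p)$. Let $W$ be its index, and put
\[V=\Delta^{3/2}W.\]
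By \eqref{eq:volume}, $V\asymp\vol(\Gamma^1\backslash\Hyp)\ge\vol(M)$. We write
\[A\preceq B\qquad\text{if}\qquad A\le B\exp(C\log V/\log\log V).\]

Let $\Sigma$ consist of $2,3,5$ and the primes $p$ with $G_p\not\subset H$. Let $S$ be the set of primes of $k$ above $\Sigma$. A subscript $S$ denotes the components at $S$, so that $H=H_S\times\prod_{p\notin\Sigma}G_p$. Let $\mu$ be the Haar probability measure on $H_S$. Finally, let $\mathcal{S}\subset k^\times/k^{\times2}$ be the group of classes with even valuation outside $S$.

\begin{lemma}\label{lem:level}
We have $|S|\ll\log V/\log\log V$ and $[\Gamma:\Gamma^1/\{\pm1\}]\le|\mathcal{S}|\preceq1$. In particular $V\preceq\vol(M)\ll V$.
\end{lemma}

\begin{proof}
Let $H^{(p)}$ be the projection to $G_p$ of $H\cap\prod_{l\le p}G_l$. Then $W=\prod_p[G_p:H^{(p)}]$. The group $G_p$ is generated by its two elementary subgroups, which are pro-$p$, so its proper open subgroups have index at least $p$.

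Suppose that $p\ge7$ and $H^{(p)}=G_p$. By Goursat's lemma, $H\cap G_p$ is normal in $G_p$ and the quotient is a subquotient of $\prod_{l<p}G_l$. Since $G_p$ is perfect, this quotient is trivial or maps onto some $\PSL_2(\mathbb{F}_{p^f})$. By Dickson's classification of the subgroups of $\PSL_2$ over a finite field, the latter group is not a subquotient of any $\PSL_2(\mathbb{F}_{l^e})$ with $l\neq p$. Hence $G_p\subset H$.

It follows that $\prod_{p\in\Sigma}p\le30W$, which gives the bound for $|S|$. If $\Delta$ has $r$ prime factors, genus theory gives $|\mathcal{S}|\le2^{|S|+r}\preceq1$. For $\fp\notin S$ the group $H$ fixes no edge of the tree, so the determinant embeds $\Gamma/(\Gamma^1/\{\pm1\})$ in $\mathcal{S}$.
\end{proof}

From now on $\fq$ and $\fn$ denote nonzero ideals whose prime factors lie in $S$.

\begin{lemma}\label{lem:sum}
For $1\le W_0\le V$ we have
\[\sum_\fq\min\bigl(\N\fq,\ C^{|S|}\tau(\fq)W_0\N\fq^{-1/2}\bigr)\preceq W_0^{2/3}.\]
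\end{lemma}

\begin{proof}
Put $\varepsilon=1/\log\log V$. Using $\min(a,b)\le a^{1/3-\varepsilon}b^{2/3+\varepsilon}$, we bound the sum by
\[C^{|S|}W_0^{2/3+\varepsilon}\prod_{\fp\in S}(1-\N\fp^{-\varepsilon})^{-2}.\]
The factors with $\N\fp\ge\sqrt{\log V}$ are $O(1)$. There are $O(\sqrt{\log V})$ other factors, each of size $O(\varepsilon^{-2})$. Now apply Lemma \ref{lem:level}.
\end{proof}

\subsection{An exponential sum}
We will use the fact that a monic quadratic polynomial over $\cO_\fp$, whose discriminant has valuation $\nu$, has at most
\begin{equation}\label{eq:roots}
2q^{\lfloor\min(i,\nu)/2\rfloor}
\end{equation}
roots modulo $\fp^i$. Indeed, the difference between such a root and the nearer of the two roots in $\bar k_\fp$ has valuation at least $i-\min(i,\nu)/2$.

\begin{proposition}\label{prop:weil}
If $\psi$ is an additive character of $\cO_S$ of conductor $\fq$, then
\[\Bigl|\int_{H_S}\psi(\tr h)\,d\mu(h)\Bigr|\le C^{|S|}\tau(\fq)\,W\,\N\fq^{-3/2}.\]
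\end{proposition}

\begin{proof}
Let $\bar H$ be the image of $H$ in $\bar G=\SL_2(\cO/\fq)$. Let $\Pi$ be the permutation representation on $\bar G/\bar H$, which has dimension at most $W$. By Frobenius reciprocity, the integral is the trace of
\[T=|\bar G|^{-1}\sum_{g\in\bar G}\psi(\tr g)\Pi(g).\]
We have $T=\prod_{\fp^e\|\fq}T_\fp$, where $T_\fp$ is the analogous average over $\bar G_\fp=\SL_2(\cO/\fp^e)$. Each $T_\fp$ commutes with $\Pi(\bar G)$.

For $\fp^e\|\fq$ put $j=\lfloor e/2\rfloor$ and $j'=e-j$. The subgroup $A_\fp=\{a\in\bar G_\fp:a\equiv1\bmod\fp^{j'}\}$ is abelian. Its characters are
\[a\mapsto\psi(-\tr(Y(a-1))),\qquad Y\in M_2(\cO/\fp^j)/\text{scalars}.\]
The discriminant $\delta(Y)=(\tr Y)^2-4\det Y$ is well defined modulo $\fp^j$. Let $\nu=\nu_\fp(Y)$ be the largest integer $\nu\le j$ with $\fp^\nu\mid\delta(Y)+4$. We claim that
\begin{equation}\label{eq:local}
\|T_\fp\|\ll q^{(\nu-3e)/2}\quad\text{on the $Y$-eigenspace of $A_\fp$.}
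\end{equation}

\emph{Case $e=1$.} We may assume that $q$ is odd, since otherwise $q\le4$. We must show that
\[\sum_{g\in\SL_2(\mathbb{F}_q)}\psi(\tr g)\chi(g)\ll q^{3/2}\chi(1)\]
for each irreducible character $\chi$. The Riemann hypothesis for curves gives the bound $O(\sqrt q)$ for the sums $\sum_a\eta(a)\psi(a+a^{-1})$, where $a$ runs over $\mathbb{F}_q^\times$ or over the elements of norm one in $\mathbb{F}_{q^2}$, and $\eta$ is any character of that group (see \cite{Wei48} and \cite[Ch.~6]{Li96}).

For trivial $\chi$, summing first over the off-diagonal entries gives $q\sum_{a\in\mathbb{F}_q^\times}\psi(a+a^{-1})\ll q^{3/2}$. For nontrivial $\chi$ we use the character table of $\SL_2(\mathbb{F}_q)$. It shows that $\chi(1)\gg q$, and that $\chi\ll\sqrt q$ on the $O(q^2)$ noncentral elements of trace $\pm2$. On the regular elements of each of the two maximal tori, $\chi$ is up to sign a sum of at most two characters, and the conjugacy classes have constant size $q(q\pm1)$. The whole sum is thus $O(q^{5/2})$, as required.

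\emph{Case $e\ge2$.} Replace $g$ by $ga$ and average over $a\in A_\fp$. On the $Y$-eigenspace, only those $g$ contribute for which $g-Y$ is scalar modulo $\fp^j$. They form at most two classes modulo $\fp$. Let $\Omega$ be one of these classes, and let $T_\Omega$ be the corresponding part of $T_\fp$. Then
\[T_\Omega^*T_\Omega=|\bar G_\fp|^{-2}\sum_{g,g'\in\Omega}\psi(\tr(g'-g))\,\Pi(g^{-1}g').\]
Here $g'-g=b+\varpi^jB$ with a scalar $b\in\fp$.

The sum may be restricted to the pairs for which $g'-g$ is scalar modulo $\fp^{j'}$. This is no restriction if $e$ is even. If $e$ is odd, replace $(g,g')$ by $(ug,ug')$ with $u=1+\varpi^jX\in\bar G_\fp$. Since $\tr X\in\fp^j$, the term gets multiplied by $\psi(\varpi^{2j}\tr(XB))$. The average of this factor over $u$ vanishes unless $B$ is scalar modulo $\fp$.

The polynomial $x\mapsto\det(Y+x)-1$ has discriminant $\delta(Y)+4$, so \eqref{eq:roots} gives $|\Omega|\le2q^{\lfloor\nu/2\rfloor+3j'}$. For $g\in\Omega$ we have $\delta(g)\equiv\delta(Y)\bmod\fp^j$, and $j'\le j+1$. Applying \eqref{eq:roots} to $\det(g+x)-1$ modulo $\fp^{j'}$, we see that each $g$ has at most $2q^{\lfloor(\nu+1)/2\rfloor+3j}$ partners $g'$. So at most $4q^{\nu+3e}$ pairs remain. As $|\bar G_\fp|\gg q^{3e}$, we obtain $\|T_\Omega\|^2\ll q^{\nu-3e}$. This proves \eqref{eq:local}.

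Now let $A=\prod A_\fp$. The functions on one orbit of $A$ in $\bar G/\bar H$ decompose as the sum of the characters in a subgroup $U$ of the dual of $A$, each occurring once. By \eqref{eq:local}, it remains to prove that for every subgroup $U$
\begin{equation}\label{eq:average}
\frac1{|U|}\sum_{Y\in U}\prod_{\fp\mid\fq}\N\fp^{\nu_\fp(Y)/2}\le C^{|S|}\tau(\fq).
\end{equation}
The group $U$ is the product of its Sylow subgroups $U_p$, so the average factors over the rational primes $p$. Moreover $U_p$ is invariant under multiplication by $\mathbb{Z}_p^\times$.

Fix $\fp\mid p$, $Y\in U_p$ and $1\le i\le j$, and put $n=[k_\fp:\mathbb{Q}_p]$. If $u,u'\in\mathbb{Z}_p^\times$ satisfy $\nu_\fp(uY)\ge i$ and $\nu_\fp(u'Y)\ge i$, then eliminating $\delta(Y)$ gives $\fp^i\mid4(u^2-u'^2)$. Such $u$ therefore form a proportion $O(q^{-i/n})$ of $\mathbb{Z}_p^\times$. Consequently the average of $q^{\nu_\fp(Y)/n}$ over $U_p$ is $O(j+1)$. If $p$ does not split, then $n=2$ and this is the required bound for the factor at $p$ in \eqref{eq:average}. If $p$ splits, then $n=1$ and the bound follows from the Cauchy--Schwarz inequality.
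\end{proof}

\subsection{A short geodesic}

\begin{proposition}\label{prop:short}
We have $e^{\sys(M)}\preceq V^{2/3}$.
\end{proposition}

\begin{proof}
Let $\hat\mu(\psi)$ be the integral in Proposition \ref{prop:weil}, and let $b(\fq)$ be the maximum of $|\hat\mu(\psi)|$ over the characters of conductor $\fq$. Since $b(\fq)\le1$, that proposition and Lemma \ref{lem:sum} give
\[R:=\sum_\fq\N\fq\,b(\fq)\preceq W^{2/3}.\]
Hence the image of $\mu$ under the trace has the continuous density $\rho=\sum_\psi\hat\mu(\psi)\bar\psi$ on $\cO_S$, and $0\le\rho\le R$. If $\rho(t)>0$, then $t\in\tr(H_S)$ by compactness.

We first find many small $t\in\cO$ with $\rho(t)>0$. Let $\mathfrak{D}$ be the different of $k$. The characters of $\cO/\fq$ are $\psi_\xi(t)=\exp(4\pi i\,\mathrm{Re}(\xi t))$ with $\xi\in(\fq\mathfrak{D})^{-1}/\mathfrak{D}^{-1}$. Fix a smooth function $w\ge0$ of integral one supported in the unit disc, and put $\hat w(\xi)=\int_{\mathbb{C}}w\,\bar\psi_\xi$. For $X>0$, Poisson summation gives
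\[\sum_{t\in\cO}w(t/X)\rho(t)=\frac{2X^2}{\sqrt\Delta}\sum_\xi\hat\mu(\psi_\xi)\hat w(X\xi),\]
where $\xi$ runs over $\bigcup_\fq(\fq\mathfrak{D})^{-1}$. Distinct points of $(\fq\mathfrak{D})^{-1}$ are at distance at least $(\Delta\N\fq)^{-1/2}$, and $\hat w(\xi)\ll(1+|\xi|)^{-3}$. So the sum of $|\hat w(X\xi)|$ over the nonzero points of this lattice is $O(\Delta\N\fq/X^2)$. Therefore
\[\sum_{t\in\cO}w(t/X)\rho(t)=\frac2{\sqrt\Delta}\bigl(X^2+O(\Delta R)\bigr).\]
Take $X^2=J\Delta R$ with $J=|\mathcal{S}|(\log V)^2$, so that $X^2\preceq V^{2/3}$. Since $\rho\le R$, there are $\gg J$ elements $t\in\cO\cap\tr(H_S)$ with $|t|\le X$.

We discard the five real values with $|t|\le2$, and those $t$ for which the class of $t^2-4$ lies in $\mathcal{S}$. For the latter, $t=\lambda+\lambda^{-1}$, where $\lambda$ is a unit in one of at most $|\mathcal{S}|$ quadratic extensions of $k$ and $1<|\lambda|\le X+1$. Each of these fields has $O(\log X)$ such units. So we have discarded only $O(|\mathcal{S}|\log V)$ values, and some $t$ remains. For this $t$, the field $L=k(\sqrt{t^2-4})$ is ramified at a prime $\fp_0\notin S$.

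We now show that $t$ is a trace of $\Gamma^1$. Let $\gamma_0\in\SL_2(k)$ be the companion matrix of trace $t$, and identify $k[\gamma_0]$ with $L$. Since $t\in\tr(H_S)$ and $t\ne\pm2$, there is $x\in\GL_2(\mathbb{A})$ with $x^{-1}\gamma_0x\in H$. This property is preserved if we multiply $x$ on the right by an element of $\mathcal{M}_{\fp_0}^\times$, or on the left by a finite idele of $L$.

By class field theory, $k^\times$ and the norms of the finite ideles of $L$ generate a subgroup of index two in $\mathbb{A}^\times$. It does not contain $\cO_{\fp_0}^\times$, because $\fp_0$ ramifies. We may therefore arrange that $\det x\in k^\times$. By strong approximation, $x=gh$ with $g\in\GL_2(k)$ and $h\in H$. Then $g^{-1}\gamma_0g\in H\cap\SL_2(k)=\Gamma^1$. This element is loxodromic, and \eqref{eq:length} gives $e^{\sys(M)}\ll X^2$.
\end{proof}

\subsection{Multiplicities}
Let $\gamma\in\GL_2(k)$ represent an element of $\Gamma$. Let $\fm$ be the product of the primes at which $\det\gamma$ has odd valuation. These primes lie in $S$, and the edges inverted by $\gamma$ define an Eichler order $\cE\subset\mathcal{M}$ of level $\fm$. This order contains $\Gamma^1$, is normalized by $\gamma$, and depends only on the coset $\gamma\Gamma^1$. We put
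\[W_0=[\cE^1:\Gamma^1]=[\cE_S^1:H_S]\le W/\N\fm.\]

For each $\fp$ we choose a scalar multiple $\gamma_\fp$ of $\gamma$ as follows. If $\fp\nmid\fm$, we take $\gamma_\fp\in\GL_2(\cO_\fp)$. If $\fp\mid\fm$, then in a suitable basis we can arrange
\[\cE_\fp=\begin{pmatrix}\cO_\fp&\cO_\fp\\ \fp&\cO_\fp\end{pmatrix},\qquad\gamma_\fp\in\begin{pmatrix}0&\varpi^{-1}\\1&0\end{pmatrix}\cE_\fp^\times.\]
In both cases $(x,x')\mapsto\tr(\gamma_\fp xx')$ is a perfect $\cO_\fp$-valued pairing on $\cE_\fp$. Write $\gamma_S=(\gamma_\fp)_{\fp\in S}$.

\begin{lemma}\label{lem:density}
For all $\fn$ and all $a\in\cO_S$,
\[\mu\{h\in H_S:\tr(\gamma_Sh)\equiv a\bmod\fn\}\preceq W_0^{2/3}/\N\fn.\]
\end{lemma}

\begin{proof}
For $\fq\mid\fn$, fix a character $\psi$ of conductor $\fq$, and let $\bar H$ be the image of $H_S$ in $\cE/\fq\cE$. By Fourier inversion, the measure equals $\N\fn^{-1}\sum_{\fq\mid\fn}B(\fq)$, where
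\[B(\fq)=\frac1{|\bar H|^2}\sum_{u\in(\cO/\fq)^\times}\ \sum_{x,x'\in\bar H}\psi(-ua)\,\psi(\tr(\gamma_S\,ux\,x')).\]
Clearly $|B(\fq)|\le\N\fq$.

For $z\in\cE/\fq\cE$ let $\phi(z)$ be the sum of $\psi(-ua)$ over the pairs $(u,x)$ with $ux=z$. There are at most $C^{|S|}$ such pairs, because $u^2=\det z$. Thus $\sum_z|\phi(z)|^2\le C^{|S|}\N\fq\,|\bar H|$. The group $\cE/\fq\cE$ has order $\N\fq^4$, and the pairing on it is perfect. So the Cauchy--Schwarz inequality and Plancherel's formula give
\[|B(\fq)|\le|\bar H|^{-2}\,|\bar H|^{1/2}\,\N\fq^2\Bigl(\sum_z|\phi(z)|^2\Bigr)^{1/2}\le C^{|S|}\frac{\N\fq^{5/2}}{|\bar H|}.\]
The image of $\cE_S^1$ in $\cE/\fq\cE$ has at least $2^{-|S|}\N\fq^3$ elements, so $|\bar H|\ge2^{-|S|}\N\fq^3/W_0$. We conclude by Lemma \ref{lem:sum}.
\end{proof}

\begin{proposition}\label{prop:multiplicity}
For $0<\ell\le\log V$, the number of oriented closed geodesics of length $\ell$ in $M$ is $\preceq e^\ell V^{2/3}$.
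\end{proposition}

\begin{proof}
By Lemmas \ref{lem:ellipse} and \ref{lem:level}, it is enough to count the $\Gamma^1$-conjugacy classes of matrices $\gamma$ of length $\ell$ that lie in a given coset of $\Gamma^1$ and have a given trace. They share the order $\cE$ and the number $s=(\tr\gamma)^2/\det\gamma$, and $|s-4|\ll e^\ell$ by \eqref{eq:length}. They also share their characteristic polynomial. It is irreducible over $k$, because the ratio of its roots is a unit of absolute value different from $1$. Let $L$ be the field it defines. Each $\gamma$ corresponds to an optimal embedding in $\cE$ of an order $\fo\cong k[\gamma]\cap\cE$ of $L$.

For $\fp\nmid\fm$ write $\gamma_\fp=a+\varpi^fz_\fp$, with $a\in\cO_\fp$ and $z_\fp\in M_2(\cO_\fp)$ not scalar modulo $\fp$. For $\fp\mid\fm$ put $f=0$ and $z_\fp=\varpi\gamma_\fp$. Let $\ff=\prod\fp^f$. Then $\fo_\fp=\cO_\fp[z_\fp]$, so
\[\fd(\fo)=(s-4)\,\fm\,\ff^{-2}.\]
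The ideal $\ff$ divides $s-4$, so there are $\preceq1$ possibilities for it. By Propositions \ref{prop:classnumber} and \ref{prop:embeddings}(b), the number of $\cE^1$-conjugacy classes with a given $\ff$ is
\begin{equation}\label{eq:classes}
\preceq\Delta\,e^\ell\,\N\fm^{1/2}/\N\ff.
\end{equation}

The $\cE^1$-class of $\gamma$ contributes at most $F$ classes to our count, where $F$ is the number of cosets $\Gamma^1g\subset\cE^1$ with $\gamma^{-1}g\gamma g^{-1}\in\Gamma^1$. We claim that
\begin{equation}\label{eq:fix}
F\preceq W_0^{2/3}\,\N\ff.
\end{equation}
Since $\N\fm^{1/2}W_0^{2/3}\le W^{2/3}$ and $\Delta W^{2/3}=V^{2/3}$, the proposition follows from \eqref{eq:classes} and \eqref{eq:fix}.

Choose $\fn$ divisible by $\ff_S\prod_{\fp\in S}\fp$ and such that $H_S$ contains the kernel of reduction of $\cE_S^1$ modulo $\fn\cE_S$. Let $\bar G$ and $\bar H$ be the reductions of $\cE_S^1$ and $H_S$. Let $Z<\bar G$ be the subgroup fixed under conjugation by $\gamma$. The fibres of the map $g\mapsto\gamma^{-1}g\gamma g^{-1}$ on $\bar G$ are cosets of $Z$, so its image contains a proportion $F/|Z|$ of $\bar H$.

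If $h\in H_S$ reduces into this image, then $\gamma_Sh$ is conjugate to $\gamma_Su$ for some $u\in\cE_S^1$ with $u\equiv1\bmod\fn\cE_S$. The expression $\gamma_\fp=a+\varpi^fz_\fp$ and \eqref{eq:square} for $\fp\nmid\fm$, and the integrality of the pairing for $\fp\mid\fm$, give $\tr(\gamma_Su)\equiv\tr\gamma_S\bmod\fn\ff_S$. Lemma \ref{lem:density} therefore yields
\begin{equation}\label{eq:FZ}
F/|Z|\preceq W_0^{2/3}/\N(\fn\ff_S).
\end{equation}

It remains to bound $Z=\prod_{\fp^i\|\fn}Z_\fp$. An element $g\in Z_\fp$ commutes with $z_\fp$ modulo $\fp^{i-f}$, and $z_\fp$ is not scalar modulo $\fp$. Hence $g\in\fo_\fp+\varpi^{i-f}x$ for some $x\in M_2(\cO_\fp)$. In fact $x\in\cE_\fp$. This needs proof only for $\fp\mid\fm$. In that case $z_\fp x-xz_\fp$ lies in $\cE_\fp z_\fp$, so its diagonal vanishes modulo $\fp$, which forces the lower left entry of $x$ into $\fp$.

Thus $g$ reduces modulo $\fp^{i-f}\cE_\fp$ to an element of norm one of $\fo/\fp^{i-f}\fo$. There are $O(q^{i-f})$ such elements, since the image of the norm contains all squares of units. Each has at most $q^{3f}$ lifts to $Z_\fp$. So $|Z|\le C^{|S|}\N(\fn\ff_S^2)$, and \eqref{eq:FZ} implies \eqref{eq:fix}.
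\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $v$ be large. Let $m$ be the largest integer such that $(2y)^{9m}\le v$, where $y=m(\log m)^2$. Then
\[m\sim\frac{\log v}{9\log\log v},\qquad y\ll\log v\,\log\log v.\]
Put $X=c_d(2^mv)^{1/6}$, where $c_d>0$ is a small constant.

By the Chinese remainder theorem, the congruences \eqref{eq:alpha} and \eqref{eq:beta} hold for all $\alpha$ in some residue class modulo $l^2(\varpi_1\cdots\varpi_m)^3$. This modulus has absolute value at most $l^2(2y)^{3m/2}\le l^2v^{1/6}$, which is $o(X)$. So the class contains an $\alpha$ with $X\le|\alpha|\le2X$, and in particular $|\alpha|>2y$.

Take $M=M_\alpha$. By \eqref{eq:volume} and \eqref{eq:index}, $\vol(M)\ll_d2^{-m}X^6$, so $\vol(M)\le v$ if $c_d$ is small enough. Proposition \ref{prop:count} gives
\[\K(M)\gg_d\frac{X^8}{2^my^2(\log v)^3}\gg_d\frac{v^{\frac43}\,2^{\frac m3}}{(\log v)^6}.\]
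Here $2^{m/3}=\exp\bigl((\frac{\log2}{27}+o(1))\frac{\log v}{\log\log v}\bigr)$. Since $\frac{\log2}{27}>\frac1{40}$, this proves (i).

(ii) By Proposition \ref{prop:short} we have $\sys(M)\le\log V$, so Proposition \ref{prop:multiplicity} applies with $\ell=\sys(M)$. Together they give
\[\K(M)\preceq e^{\sys(M)}V^{2/3}\preceq V^{4/3}.\]
By Lemma \ref{lem:level}, $V\preceq\vol(M)$ and $\log V\sim\log\vol(M)$. This proves (ii).
\end{proof}

\begin{corollary}[of the proof]\label{cor:systole}
Every non-compact congruence hyperbolic $3$-manifold $M$ of sufficiently large volume $v$ satisfies
\[\sys(M)\le\frac23\log v+\frac{C\log v}{\log\log v}.\]
For large $v$, the manifolds constructed for Theorem \ref{thm:main}\textup{(i)} satisfy the reverse inequality with $\frac1{20}$ in place of $C$.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{prop:short} and Lemma \ref{lem:level}. For the second, the systoles of $M_\alpha$ have trace $2-\beta^2$. Hence
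\[e^{\sys(M_\alpha)}\asymp|\beta|^4\gg_d v^{2/3}\,2^{2m/3}\,y^{-2},\]
and $\frac{2\log2}{27}>\frac1{20}$.
\end{proof}

\end{document}
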